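# The Morse–Maslov theorem for matrix Hill's equations, by counting one index twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jones, Latushkin and Marangell relating the Morse and Maslov indices of a matrix Hill operator. Locally, their Lagrangian path is the graph of a Cayley transform of the propagator, together with an identity block. Counting the index of one Hermitian form in two ways shows that the signature of this Cayley transform is a difference of eigenvalue counts. This gives the Maslov index of every continuous path of parameters, without a homotopy argument or a crossing-form computation.

## 1. Setting and statement

Let $V$ be a bounded measurable function on $[-L,L]$ with values in the Hermitian $n\times n$ matrices. This includes the real symmetric, piecewise continuous potentials of [JLM].

For $|z|=1$ and $0<s\le L$, let $H_{z,s}$ be the self-adjoint operator $y\mapsto y''+Vy$ in $L^2([-s,s];\mathbb C^n)$ with boundary conditions
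$$y(s)=zy(-s),\qquad y'(s)=zy'(-s).$$
Its eigenvalues $\mu_1(z,s)\ge\mu_2(z,s)\ge\cdots$ tend to $-\infty$. Let $m_z(s,\lambda)$ be the number of them greater than $\lambda$, and $\nu_z(s,\lambda)$ the number equal to $\lambda$. Put
$$N_z(s,\lambda)=2m_z(s,\lambda)+\nu_z(s,\lambda)=\sum_k\bigl(1+\operatorname{sgn}(\mu_k(z,s)-\lambda)\bigr).\tag{1}$$

Fix $\theta\in[0,2\pi]$ and $z=e^{i\theta}$, and write $H_\theta=H_{z,L}$. The Morse index $\operatorname{Mor}$ of an operator or matrix is its number of positive eigenvalues, counted with complex multiplicity.

A *solution* means a solution of $y''+Vy=\lambda y$, with no boundary conditions. We write $Y=(y,y')$. The propagator $M=M(s,\lambda)$ is defined by $Y(s)=MY(-s)$. It is continuous in $(s,\lambda)$, and $\nu_z=\dim_{\mathbb C}\ker(M-z)$.

### The Lagrangian path

Inner products are linear in the first argument, and $J(p,p')=(p',-p)$ on $\mathbb C^n\oplus\mathbb C^n$. Identify $\mathbb R^{16n}$ with the space of quadruples $(Y_-,Z_-,Y_+,Z_+)\in(\mathbb C^{2n})^4$. In this notation, the symplectic form, moving plane and reference plane of [JLM] are
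$$\omega=\operatorname{Re}\bigl(\langle Y_-,J\tilde Y_-\rangle-\langle Y_+,J\tilde Y_+\rangle\bigr)-\operatorname{Re}\bigl(\langle Z_-,J\tilde Z_-\rangle-\langle Z_+,J\tilde Z_+\rangle\bigr),$$
$$\Lambda(s,\lambda)=\{Y_+=MY_-,\ Z_+=zZ_-\},\qquad X\times X=\{Y_-=Z_-,\ Y_+=Z_+\}.$$
Tildes mark the second argument of $\omega$. The plane $\Lambda(s,\lambda)$ is denoted $\Phi_s^\lambda(Y_{s,\lambda})$ in [JLM]. The definitions give
$$\dim_{\mathbb R}\bigl(\Lambda(s,\lambda)\cap(X\times X)\bigr)=2\nu_z(s,\lambda).\tag{2}$$
A point where this number is positive is a *crossing*, and the number is its *multiplicity*.

As in [JLM], $\operatorname{Mas}$ is the Robbin–Salamon index relative to $X\times X$. We use only its description in a chart [RS93, Theorem 2.3].

> **(M)** The index is additive under concatenation of paths. Suppose that, in fixed real linear coordinates $(u,v)$, we have $\omega=u\cdot\tilde v-v\cdot\tilde u$ and the reference plane is $\{v=0\}$. If $G(t)$, $t_0\le t\le t_1$, is a continuous path of symmetric matrices, then the path $\{v=G(t)u\}$ has index $\frac12\operatorname{sign}G(t_1)-\frac12\operatorname{sign}G(t_0)$.

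Here $\operatorname{sign}$ denotes signature. For paths with regular crossings, (M) restates the definition used in [JLM]. Indeed, the crossing form is $\dot G$ restricted to $\ker G$, and $\operatorname{sign}G$ changes by its signature on reaching the crossing and again on leaving it.

**Theorem 1.** *The planes $\Lambda(s,\lambda)$ are Lagrangian. For every continuous path $\gamma:[0,1]\to(0,L]\times\mathbb R$,*
$$\operatorname{Mas}(\Lambda\circ\gamma)=N_z(\gamma(1))-N_z(\gamma(0)).$$

Now fix $0<s_0<L$ and $\lambda_\infty>0$. Let $\Gamma_1,\dots,\Gamma_4$ be the images under $\Lambda$ of the successive sides of the rectangle
$$(s_0,0)\to(s_0,\lambda_\infty)\to(L,\lambda_\infty)\to(L,0)\to(s_0,0).$$
Put $A_j=\operatorname{Mas}(\Gamma_j)$. Let $B_j$ be the number of crossings on $\Gamma_j$, counted with multiplicity and with weight $\frac12$ at the endpoints. Call $s$ a *conjugate point* if $\ker H_{z,s}\ne0$.

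**Theorem 2** ([JLM, Theorem 4.4 and formula (1.5)]).

1. *The closed curve has index $A_1+A_2+A_3+A_4=0$.*
2. *$A_3=B_3$ and $A_1=-B_1$.*
3. *If $0\notin\operatorname{Spec}H_\theta$ and $\lambda_\infty>\|V\|_\infty$, then $B_3=2\operatorname{Mor}H_\theta$.*
4. *If $0\notin\operatorname{Spec}H_\theta\cup\operatorname{Spec}H_{z,s_0}$, then $B_4$ is the number of conjugate points $s\in(s_0,L)$, each counted $\dim_{\mathbb R}\ker H_{z,s}$ times.*
5. *Let $0<\theta<2\pi$, $\lambda_\infty>\|V\|_\infty$ and $4s_0^2\|V\|_\infty<\min(\theta,2\pi-\theta)^2$. Then $A_3=-A_4$. If also $0\notin\operatorname{Spec}H_\theta$, then*
$$2\operatorname{Mor}H_\theta=-\operatorname{Mas}(\Gamma_4).$$
6. *If $V$ is positive definite almost everywhere, then $A_4=-B_4$. If all the hypotheses of part 5 also hold, then $2\operatorname{Mor}H_\theta=B_4$.*
7. *Let $\theta\in\{0,2\pi\}$ and $\lambda_\infty>\|V\|_\infty$. Suppose $V$ is continuous at $0$, $V(0)$ is invertible, and $s_0$ is small enough. Then $-A_1=B_1=2\operatorname{Mor}V(0)$. If also $0\notin\operatorname{Spec}H_\theta$, then*
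$$2\operatorname{Mor}H_\theta=-\operatorname{Mas}(\Gamma_4)+2\operatorname{Mor}V(0).$$
8. *Extend $V$ periodically, and let $H=d^2/dx^2+V$ in $L^2(\mathbb R;\mathbb C^n)$. If $0\notin\operatorname{Spec}H$, then $\operatorname{Mor}H_\theta$ is independent of $\theta$. It is at least the number of components of $\operatorname{Spec}H\cap(0,\infty)$, with equality if the positive spectral bands are disjoint.*

The factors $2$ convert complex to real dimension, as in the corrected formula (1.5) in the arXiv version of [JLM]. Part 7 also corrects a misprinted sign in their item (vii). Section 5 checks our description of $B_j$ against the formula used there.

## 2. Earlier proofs and what is new

The proof in [JLM] follows Deng and Jones [DJ]. It uses homotopy invariance around the rectangle and computes crossing forms in $\lambda$ and in $s$. For $\theta=0$, it also uses Riesz projections, a trace estimate and a second application of the rectangle argument.

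The shortest earlier proof I know that is devoted to this index formula is by Jones, Latushkin and Sukhtaiev [JLS]. It rescales the interval and removes the auxiliary variables $Z_\pm$, but still rests on homotopy invariance and crossing forms. The same scheme gives more general results in [LSS, HJK].

Another route, going back to Duistermaat [D], compares the problem with the Dirichlet problem. Hu, Wu and Yang [HWY] carry this out using the classical Morse index theorem and the calculus of triple and Hörmander indices. Berkolaiko, Cox, Latushkin and Sukhtaiev [BCLS] compare arbitrary self-adjoint boundary conditions by triple indices.

**The new contribution is the proof.** Theorem 1 itself is an instance of the known principle that spectral flow equals Maslov index [RS95]. We compare $z$ with a second point $w$ of the unit circle that is not an eigenvalue of $M$. One explicit $2n\times2n$ matrix $C$ then does two jobs:

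- It represents $\Lambda$ in a chart, so its signature computes the Maslov index.
- It satisfies $\operatorname{sign}C=N_z-N_w$, by one integration by parts and linear algebra at fixed $(s,\lambda)$.

This replaces the homotopy argument, the crossing forms and the monotonicity in $\lambda$. It needs neither triple indices nor the Dirichlet index theorem. Degenerate, non-isolated and endpoint crossings require no separate treatment. The periodic correction term and part 6 follow from short min–max arguments.

Besides (M), we use only the min–max principle, basic facts about linear ODEs and, for part 8, the Floquet description of $\operatorname{Spec}H$. No lemma of [JLM] is used.

The individual tools are classical. Varying the multiplier is due to Bott [B]. Symplectic Cayley transforms are used as charts in [GGP]. The form $F$ below is the bordered Hessian of constrained optimization. The proof of part 6 adapts domain monotonicity as in Smale [S], extending functions by constants instead of by zero.

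## 3. Proof of Theorem 1

For a Hermitian form, let $\operatorname{ind}$ be the largest dimension of a subspace on which it is positive definite. This index is additive over direct sums that are orthogonal for the form.

On $H^1=H^1([-s,s];\mathbb C^n)$, put
$$q(y,\varphi)=\int_{-s}^s\bigl(\langle(V-\lambda)y,\varphi\rangle-\langle y',\varphi'\rangle\bigr)\,dx,\qquad q(y)=q(y,y).$$
The restriction of $q$ to $D_z=\{y\in H^1:y(s)=zy(-s)\}$ is the form of $H_{z,s}-\lambda$. By min–max, $\operatorname{ind}(q|_{D_z})=m_z$.

### Jump and mean

Choose $w\ne z$ with $|w|=1$ and $w\notin\operatorname{Spec}M$. This excludes at most $2n+1$ points of the circle. Set $c=w/(w-z)$, so that $c+\bar c=1$.

For a pair of vectors $f=(f_-,f_+)$, define its *jump* and *mean* by
$$[f]=zf_--f_+,\qquad \{f\}=f_++c[f]=\bar c\,(f_+-wf_-).$$
The map $f\mapsto(\{f\},[f])$ is a linear bijection. Substituting $zf_-=f_++[f]$, and likewise for $g$, gives the product rule
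$$\langle f_-,g_-\rangle-\langle f_+,g_+\rangle=\langle[f],\{g\}\rangle+\langle\{f\},[g]\rangle.\tag{3}$$

For a function, take $f_\pm=f(\pm s)$. Then $D_z$ consists of the functions with zero jump, and $D_w$ of those with zero mean.

For a solution, $\{Y\}=\bar c(M-w)Y(-s)$. Hence $y\mapsto\{Y\}$ is an isomorphism from the solution space onto $\mathbb C^{2n}$. Since $[Y]=(z-M)Y(-s)$, we have
$$J[Y]=C\{Y\},\qquad C:=\bar c^{\,-1}J(z-M)(M-w)^{-1}.\tag{4}$$

### The double count

**Lemma 1.** *The matrix $C$ is Hermitian, and $\operatorname{sign}C=N_z-N_w$.*

*Proof.* Introduce a Lagrange multiplier for the constraint $[y]=0$. That is, consider the Hermitian form
$$F\bigl((y,\xi),(\varphi,\eta)\bigr)=q(y,\varphi)-\langle\xi,[\varphi]\rangle-\langle[y],\eta\rangle$$
on $H^1\oplus\mathbb C^n$.

*First count.* For $d\in\mathbb C^n$, let $r_d(x)=-(x+s)d/(2s)$, so that $[r_d]=d$. Write $y=y_0+r_d$ with $d=[y]$ and $y_0\in D_z$. Define a linear map $\ell:H^1\to\mathbb C^n$ by
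$$\langle\ell(y),e\rangle=q(y_0+\tfrac12r_d,\,r_e)\qquad(e\in\mathbb C^n).$$
Then the value of $F$ at $(y,\xi)$ is
$$q(y_0)+2\operatorname{Re}\langle\beta,d\rangle,\qquad\beta=\ell(y)-\xi.$$
The triple $(y_0,d,\beta)$ gives linear coordinates ranging over $D_z\oplus\mathbb C^n\oplus\mathbb C^n$. The second summand equals $\frac12|\beta+d|^2-\frac12|\beta-d|^2$, which has index $n$. Therefore
$$\operatorname{ind}F=m_z+n.$$

*Second count.* If $y$ is a solution, integration by parts and (3) give
$$q(y,\varphi)=\langle[y'],\{\varphi\}\rangle+\langle\{y'\},[\varphi]\rangle.$$
Put $\pi(\varphi,\eta)=(\{\varphi\},\eta)\in\mathbb C^{2n}$. By (4),
$$F\bigl((y,\{y'\}),(\varphi,\eta)\bigr)=\langle[y'],\{\varphi\}\rangle-\langle[y],\eta\rangle=\langle C\{Y\},\pi(\varphi,\eta)\rangle.\tag{5}$$
Let $S$ be the space of pairs $(y,\{y'\})$ with $y$ a solution. Since $\pi(y,\{y'\})=\{Y\}$, the map $\pi$ takes $S$ isomorphically onto $\mathbb C^{2n}$. Thus
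$$H^1\oplus\mathbb C^n=S\oplus\ker\pi,\qquad\ker\pi=D_w\oplus0.$$
By (5), this sum is $F$-orthogonal, and $F|_S$ has matrix $C$. So $C$ is Hermitian and
$$\operatorname{ind}F=\operatorname{ind}C+m_w.$$

The two counts give $\operatorname{ind}C=n+m_z-m_w$. Also $\dim\ker C=\nu_z$ by (4), and $\nu_w=0$ by the choice of $w$. Hence
$$\operatorname{sign}C=2\operatorname{ind}C+\dim\ker C-2n=N_z-N_w.\qquad\square$$

### The chart

**Lemma 2.** *There are coordinates as in (M), depending only on $z$ and $w$, in which $\Lambda(s,\lambda)$ is the graph of $C\oplus I_{2n}$, regarded as a real matrix.*

*Proof.* On $(\mathbb C^{2n})^4$, use the coordinates
$$a=\{Y\},\qquad b=J[Y],\qquad a'=\{Z\},\qquad b'=J[Z].$$
Then $\Lambda$ is given by $b=Ca$, $b'=0$, and $X\times X$ by $a=a'$, $b=b'$.

Write $a\wedge b$ for the form $\operatorname{Re}(\langle a,\tilde b\rangle-\langle b,\tilde a\rangle)$. The operation $\wedge$ is real bilinear and antisymmetric. By (3) and $J^*=-J$,
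$$\omega=a\wedge b-a'\wedge b'=a\wedge(b-b')+(a-a'-b')\wedge(a-a').$$
Take
$$u=(a,\ a-a'-b'),\qquad v=(b-b',\ a-a').$$
This change of coordinates is invertible. It gives $\omega=u\wedge v$, $X\times X=\{v=0\}$ and $\Lambda=\{v=(C\oplus I_{2n})u\}$. $\square$

### Conclusion

We need one standard fact, whose proof we include.

**Lemma 3.** *Each $\mu_k(z,s)$ is continuous in $(z,s)$.*

*Proof.* The unitary substitution $y(x)=s^{-1/2}e^{i\theta x/(2s)}f(x/s)$ turns the form of $H_{e^{i\theta},s}$ into
$$h(f)=\int_{-1}^1\bigl(\langle V(st)f,f\rangle-s^{-2}|f'+\tfrac{i\theta}2f|^2\bigr)\,dt$$
on the fixed space of periodic $H^1$ functions. Let $h_*$ and $\mu_k^*$ correspond to $(\theta_*,s_*)$. For large $K$, the form $K\|f\|_2^2-h_*(f)$ is equivalent to $\|f\|_{H^1}^2$. Dilation is continuous in $L^1$, and $H^1$ embeds in $L^\infty$. Therefore
$$|h(f)-h_*(f)|\le\varepsilon\bigl(K\|f\|_2^2-h_*(f)\bigr),$$
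where $\varepsilon\to0$ as $(\theta,s)\to(\theta_*,s_*)$. For $\varepsilon<1$, min–max gives $|\mu_k-\mu_k^*|\le\varepsilon(K-\mu_k^*)$. $\square$

*Proof of Theorem 1.* By Lemmas 1 and 2, $\Lambda$ is the graph of a real symmetric matrix, so it is Lagrangian.

Since $M$ is continuous, we can cut $\gamma$ into finitely many pieces, on each of which a single $w$ is admissible. On such a piece no $\mu_k(w,s)-\lambda$ vanishes, so $N_w$ is constant by Lemma 3.

The real signature of $C\oplus I_{2n}$ is $2\operatorname{sign}C+4n$. By (M), the Maslov index of the piece is the increment of $\operatorname{sign}C$. By Lemma 1, this is the increment of $N_z$. Adding over the pieces proves the theorem. $\square$

## 4. Proof of Theorem 2

Write $N=N_z$ and $\mu_k(s)=\mu_k(z,s)$. Theorem 1 gives
$$\begin{aligned}A_1&=N(s_0,\lambda_\infty)-N(s_0,0),&A_2&=N(L,\lambda_\infty)-N(s_0,\lambda_\infty),\\ A_3&=N(L,0)-N(L,\lambda_\infty),&A_4&=N(s_0,0)-N(L,0).\end{aligned}\tag{6}$$
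If $0\notin\operatorname{Spec}H_\theta$, then $N(L,0)=2\operatorname{Mor}H_\theta$.

**Parts 1, 2 and 4.** The four numbers in (6) sum to zero. By (1), each eigenvalue in $(0,\lambda_\infty)$ contributes $2$ to $N(s,0)-N(s,\lambda_\infty)$, and each eigenvalue at an endpoint contributes $1$. With (2), this proves part 2. Part 4 is (2) at $\lambda=0$.

**Parts 3, 5 and 7.** For a constant potential $V_0$ with eigenvalues $\kappa_1,\dots,\kappa_n$, Fourier series show that the eigenvalues of the operator are
$$\kappa_j-\Bigl(\frac{\theta+2\pi l}{2s}\Bigr)^2,\qquad 1\le j\le n,\quad l\in\mathbb Z.\tag{7}$$
By min–max, replacing $V_0$ by $V$ moves the $k$th eigenvalue by at most $\|V-V_0\|_{L^\infty(-s,s)}$.

Taking $V_0=0$ gives
$$\mu_1(s)\le\|V\|_\infty-\frac{\min(\theta,2\pi-\theta)^2}{4s^2}.$$
So $N(s,\lambda_\infty)=0$ for all $s$ if $\lambda_\infty>\|V\|_\infty$. Under the hypotheses of part 5, also $N(s_0,0)=0$. Parts 3 and 5 now follow from (6) and part 2.

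For part 7, take $\theta=0$, $V_0=V(0)$ and $\delta=\min_j|\kappa_j|>0$. For small $s_0$,
$$(\pi/s_0)^2\ge\|V(0)\|+\delta,\qquad\|V-V(0)\|_{L^\infty(-s_0,s_0)}<\delta.$$
By the first inequality, the numbers (7) at $s=s_0$ all have modulus at least $\delta$, and exactly $\operatorname{Mor}V(0)$ of them are positive. By the second, replacing $V(0)$ by $V$ preserves all their signs. Thus $N(s_0,0)=2\operatorname{Mor}V(0)$, and part 7 follows from (6) and part 2.

**Part 6.** We claim that
$$s<t\ \text{ and }\ \mu_k(s)\ge0\quad\Longrightarrow\quad\mu_k(t)>0.\tag{8}$$
Take the span of the first $k$ eigenfunctions of $H_{z,s}$. Extend each of its elements continuously to $[-t,t]$ by the constants $y(\pm s)$. This gives a $k$-dimensional space $E$ of $H^1$ functions with $y(t)=zy(-t)$. The form of $H_{z,t}$ is nonnegative on $E$, because the extension adds only an integral of $\langle Vy,y\rangle\ge0$.

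Suppose $\mu_k(t)\le0$. Choose $0\ne y\in E$ orthogonal to the first $k-1$ eigenfunctions of $H_{z,t}$. Its eigenfunction expansion involves only nonpositive eigenvalues, while its form value is nonnegative. Hence $H_{z,t}y=0$. On $(s,t)$ the function $y$ is constant, so $Vy=0$ and therefore $y=0$ there. Uniqueness for the ODE gives $y\equiv0$, a contradiction. This proves (8).

Thus each continuous function $\mu_k(s)$ has at most one zero, and is negative before it and positive after it. So $\operatorname{sgn}\mu_k(L)-\operatorname{sgn}\mu_k(s_0)$ is twice its number of zeros in $[s_0,L]$, with weight $\frac12$ at the endpoints. Summing over $k$ and using (1), (2) and (6) gives $-A_4=B_4$. The remaining assertion follows from part 5.

**Part 8.** By Floquet theory [ReS, §XIII.16], $\operatorname{Spec}H$ is the union of the bands $\{\mu_k(z,L):|z|=1\}$, $k\ge1$. By Lemma 3, each band is a compact interval. If no band contains $0$, then for every $\theta$ the number $\operatorname{Mor}H_\theta$ counts the indices $k$ whose band lies in $(0,\infty)$. The union of these bands has at most that many components, with equality if they are disjoint. $\square$

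## 5. The convention for multiplicities

The paper [JLM] describes $B_j$ as the number of crossings counted with multiplicity. Its displayed formula weights each crossing by the absolute value of the signature of the crossing form. This agrees with (2) whenever the form is definite. We check here that the choice between these two weights does not affect their theorem. Nothing above depends on this section.

Let $(s,\lambda)$ depend smoothly on $t$, and assume $V$ is continuous if $s$ varies. By Lemma 2, the crossing form is $\langle\dot Ca,a\rangle$ on $\ker C$. Let $Y(x,t)$ correspond to the solution with $\{Y\}=a$ fixed, and put $Y_\pm=Y(\pm s(t),t)$. By (3) and (4),
$$\langle\dot Ca,a\rangle=\langle J\dot Y_-,Y_-\rangle-\langle J\dot Y_+,Y_+\rangle.$$
Here $\dot Y_\pm=(\partial_tY\pm\dot s\,Y')(\pm s)$, and the ODE gives $\partial_x\langle J\partial_tY,Y\rangle=\dot\lambda|y|^2$. Hence
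$$\langle\dot Ca,a\rangle=-\dot\lambda\int_{-s}^s|y|^2\,dx+\dot s\sum_{x=\pm s}\bigl(|y'(x)|^2+\langle(V(x)-\lambda)y(x),y(x)\rangle\bigr).\tag{9}$$

This form is definite on $\Gamma_1$ and $\Gamma_3$. It is also definite on $\Gamma_4$ when $V$ is continuous and positive definite, as assumed in item (vi) of [JLM]. So, under their hypotheses, the two weights agree in parts 2, 3, 6 and 7. Parts 1, 5 and 8 do not involve $B_j$.

Part 4 identifies crossings with conjugate points. It holds with either weight, provided the same weight is used on both sides. That proviso is necessary. Take $\theta=0$, $s_0<\pi<L$ and
$$g_1=2+\cos x,\qquad g_2=2-\cos x,\qquad V=\operatorname{diag}(-g_1''/g_1,\,-g_2''/g_2).$$
At $s=\pi$, each positive function $g_j$ is the simple ground state of its scalar problem, so $\nu_1(\pi,0)=2$. By (9), the crossing form for increasing $s$ is $\operatorname{diag}(-2,6)$, whose signature is zero.
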